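\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\title{A Short Proof of the Balanced Four-Color Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawarabayashi, Yoneda, and Yoneda proved that a planar graph on $n \geq 3$ vertices has a 4-coloring whose classes all have size less than $n/2$. We give a one-page proof of their general theorem, which also covers more colors and other surfaces, with the same bound and running time. The idea is to weight the vertices so that the growth of a color class under Kempe changes is controlled by the number of chains swapped, whichever chains they are. A short additional argument balances a given coloring in linear time for any fixed number of colors, which settles one of their conjectures.
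\end{abstract}

\section{Introduction}

The four-color theorem \cite{AH77, RSST97} partitions the vertices of a planar graph into four independent sets, but it says nothing about the sizes of these sets. In this paper, we study how small the largest of them can be made.

\subsection{Equitable and Balanced Coloring}

Colorings with restricted class sizes have a long history. The Hajnal--Szemer\'edi theorem \cite{HS70} gives classes of nearly equal size whenever the number of colors exceeds the maximum degree, and bounded coloring \cite{HHK93} asks for few colors under a cap on the class size. For planar graphs, nearly equal sizes are too much to ask. In a $k$-coloring of $K_{1,1,n-2}$, the two universal vertices use up two colors, so some class has at least $\lceil \frac{n-2}{k-2} \rceil$ vertices.

Kawarabayashi, Yoneda, and Yoneda \cite{KYY26} recently showed that this example is the worst one for every $k \geq 4$. The case $k=4$ is their \emph{balanced four-color theorem}, which Basti and Cremaschi \cite{BC26} have since used to prove a conjecture of Asayama and Matsumoto. The proof in \cite{KYY26}, the only one we know of, improves a given coloring by Kempe changes. It attaches four parameters to each two-colored component, studies how the color imbalance is distributed among the components, and selects the components to swap by a subset-sum argument. With the time analysis, this takes thirteen lemmas.

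\subsection{Our Contributions}

We give a short proof of their result, and we also improve its running time.

\begin{description}
\item[Main Result.] A planar graph on $n \geq 3$ vertices has a 4-coloring with all classes of size less than $n/2$, and one can be found in $O(n)$ time.
\end{description}

As in \cite{KYY26}, an initial coloring is taken as given, and the work lies in the following technical theorem, which we prove in full.

\begin{theorem}[{\cite[Theorem 1]{KYY26}}] \label{thm:main}
Fix $\alpha \geq -4$. Let $G$ be a graph on $n \geq 3$ vertices in which every bipartite subgraph on $m \geq 3$ vertices has at most $2m+\alpha$ edges, and let $k \geq 3$. Any $k$-coloring of $G$ can be turned, in $O(kn \log n)$ time, into a $k$-coloring whose classes all have size at most $B := \left\lceil \frac{n+\alpha+2}{k-2} \right\rceil$.
\end{theorem}

Several ingredients come from \cite{KYY26}: performing Kempe changes on a largest class, comparing the bipartite edge bound with the number of edges that connectivity requires, and shrinking the excess geometrically. In particular, our Lemma~\ref{lem:total} is a rearrangement of their Lemma~4. The new ingredient is a single number for each color, its \emph{load}, together with Lemma~\ref{lem:swap}: swapping \emph{any} $r$ chains leaves that color on at most its load plus $r$ vertices. This removes both the analysis of the distribution and the subset-sum selection. Loads are read off from degrees, so each round also needs the chains of only one pair of colors.

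The same lemmas give a faster algorithm.

\begin{theorem} \label{thm:linear}
The running time in Theorem~\ref{thm:main} can be improved to $O(nk \log k)$.
\end{theorem}

Combined with the recent linear-time 4-coloring algorithm \cite{IKM26b}, this yields the main result, and so proves Conjecture~20 of \cite{KYY26}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear} and can be skipped by a reader interested only in the short proof. Section~\ref{sec:consequences} treats planar graphs and surfaces, and Section~\ref{sec:conclusion} lists two remaining questions.

\section{Preliminaries} \label{sec:prelim}

\paragraph{Convention and Notation.}
Graphs are finite and simple. A $k$-coloring is a partition of the vertices into independent sets $V_1, \dots, V_k$, called \emph{classes}, some of which may be empty. For a vertex $v \notin V_1$, we write $d_1(v)$ for its number of neighbors in $V_1$.

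\paragraph{Kempe Change.}
For $j \geq 2$, a \emph{$j$-chain} is the vertex set of a component of $G[V_1 \cup V_j]$. To \emph{swap} a $j$-chain is to exchange colors $1$ and $j$ on it \cite{Kem79}. This keeps the coloring proper and does not change the $j$-chains. The \emph{surplus} of a $j$-chain $C$ is $|C \cap V_1| - |C \cap V_j|$. It is the amount by which swapping $C$ shrinks class $1$ and enlarges class $j$. A chain is \emph{positive} if its surplus is at least $1$.

\section{Strategies and Intuitions} \label{sec:overview}

Suppose that $V_1$ is too large. Swapping a positive $j$-chain always shrinks it, and the only danger is that class $j$ becomes too large instead. The size of $V_j$ is a poor measure of this danger, since one vertex of color $j$ may tie together many vertices of color $1$. We therefore weight each $v \in V_j$ by $d_1(v)-1$, the most it can add to the number of color-$1$ vertices in a chain it joins. The weight is raised to $1$ if it would be smaller, because $v$ may also keep its color. The load of color $j$ is the total weight of $V_j$.

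Consider a 4-coloring of a planar graph with $t = |V_1| \geq n/2$. Euler's formula will show that the three loads sum to at most $n+t-4 \leq 3t-4$. Hence some color $j$ has load at most $t-2$. In particular $|V_j| < t$, so there is a positive $j$-chain, and swapping it leaves both colors on at most $t-1$ vertices. Repeating this proves that a balanced coloring exists. To make the process fast, we just swap many positive chains at once.

\section{The Proof and Algorithm} \label{sec:proof}

\begin{restated}[restated]
Fix $\alpha \geq -4$. Let $G$ be a graph on $n \geq 3$ vertices in which every bipartite subgraph on $m \geq 3$ vertices has at most $2m+\alpha$ edges, and let $k \geq 3$. Any $k$-coloring of $G$ can be turned, in $O(kn \log n)$ time, into a $k$-coloring whose classes all have size at most $B := \left\lceil \frac{n+\alpha+2}{k-2} \right\rceil$.
\end{restated}

\subsection{Part 1: Analysis of Loads}

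Consider a $k$-coloring with $t := |V_1| > B$. Since $B \geq 1$, we have $t \geq 2$. For $S \subseteq V(G) \setminus V_1$, define
\[
w(S) := \sum_{v \in S} \max(d_1(v)-1,\, 1).
\]
The \emph{load} of a color $j \geq 2$ is the integer $L_j := w(V_j)$.

\begin{lemma} \label{lem:total}
$L_2 + \dots + L_k \leq n+t+\alpha$.
\end{lemma}

\begin{proof}
Let $W := \{v \notin V_1 : d_1(v) \geq 2\}$. The edges between $V_1$ and $W$ form a bipartite subgraph, so $\sum_{v \in W} d_1(v) \leq 2(t+|W|)+\alpha$. (If $t+|W| < 3$, then $W = \emptyset$ and this reads $0 \leq 4+\alpha$.) Hence
\[
L_2 + \dots + L_k = (n-t) + \sum_{v \in W} (d_1(v)-2) \leq (n-t) + 2t+\alpha. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:swap}
Let $j \geq 2$.
\begin{enumerate}
\item[(a)] After any $r$ of the $j$-chains are swapped, color $j$ has at most $L_j + r$ vertices.
\item[(b)] At least $t - L_j$ of the $j$-chains are positive.
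\end{enumerate}
\end{lemma}

\begin{proof}
A $j$-chain $C$ is connected, so its number of edges, $\sum_{v \in C \cap V_j} d_1(v)$, is at least $|C|-1$. Subtracting $|C \cap V_j|$ gives $|C \cap V_1| \leq w(C \cap V_j) + 1$. Thus $C$ contributes at most $w(C \cap V_j)+1$ vertices to color $j$ if it is swapped, and at most $w(C \cap V_j)$ if it is not. Summing over $C$ proves (a).

For (b), swap all the positive $j$-chains, say $p$ of them. Each $j$-chain $C$ then has at least $|C \cap V_1|$ vertices of color $j$, so $t \leq L_j + p$ by (a).
\end{proof}

\subsection{Part 2: The Algorithm}

The \emph{excess} of a coloring is its largest class size minus $B$. A \emph{round} is one pass through the loop of Algorithm~\ref{alg:main}; line 4 is possible by Lemma~\ref{lem:swap}(b).

\begin{algorithm}[htbp]
\caption{Balancing a given $k$-coloring.}
\label{alg:main}
\begin{algorithmic}[1]
\While{the excess is positive}
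\State rename the colors so that $V_1$ is a largest class, and let $t := |V_1|$
\State choose a color $j \geq 2$ of minimum load
\State swap any $r := \lfloor (t-L_j)/2 \rfloor$ positive $j$-chains
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma} \label{lem:round}
A round that starts with excess $\delta$ leaves colors $1$ and $j$ with at most $B + \frac{5}{6}\delta$ vertices each.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:total}, together with $t = B+\delta$ and $(k-2)B \geq n+\alpha+2$,
\[
t - L_j \;\geq\; t - \frac{n+t+\alpha}{k-1} \;\geq\; \frac{(k-2)\delta+2}{k-1} \;>\; \max\left(1, \frac{\delta}{2}\right).
\]
So the integer $t-L_j$ is at least $2$, and $r \geq (t-L_j)/3 > \delta/6$. After the swaps, color $1$ has at most $t-r$ vertices because the chains are positive, and color $j$ has at most $L_j + r \leq t-r$ vertices by Lemma~\ref{lem:swap}(a).
\end{proof}

\subsection{Part 3: Analysis of Time Complexity}

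\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:round}, the excess never grows. Once it is $\delta_0$, each round reduces the number of classes larger than $B+\frac{5}{6}\delta_0$, as long as there are any. Thus every $k$ rounds shrink the excess by a factor of $\frac{5}{6}$ or better. The excess is an integer less than $n$, so the algorithm stops after $O(k \log n)$ rounds, with all classes of size at most $B$.

We may assume $k \leq n$, since otherwise every vertex can have its own color. A maximum cut contains at least half of the edges, so $|E(G)| \leq 4n+2\alpha$. A round consists of one scan of the graph to find the loads and one graph search to find the $j$-chains, and therefore takes $O(n)$ time.
\end{proof}

\section{A Linear-Time Algorithm} \label{sec:linear}

Algorithm~\ref{alg:main} needs many rounds because the color it chooses may have load $B$ or more. We now first make the load of one color high, which forces the load of another below $B$. That color then either absorbs the whole excess of $V_1$ or can be filled to exactly $B$.

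\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Again assume $k \leq n$. Since $n \leq (k-2)B+2 \leq kB$, the analysis above shows that $O(k \log k)$ rounds of Algorithm~\ref{alg:main} bring the excess down to at most $B/k$. Perform these rounds.

Call a class \emph{large}, \emph{full}, or \emph{small} if its size is greater than, equal to, or less than $B$, respectively. While a large class exists, we run the two-step procedure below. It takes $O(n)$ time, and it does not increase the excess or the number of large classes, nor does it touch a full class. Each run either reduces the number of large classes or creates a full class. Hence there are at most $2k$ runs, which proves the theorem.

Let $V_1$ be a large class and $V_2$ a smallest class. From $1 \leq |V_1|-B \leq B/k$ we get $B \geq k \geq 3$, and so
\[
|V_1| + |V_2| \;\leq\; B + \frac{B}{k} + \frac{(k-2)B+2}{k} \;<\; 2B.
\]
Thus, however we swap $2$-chains, if one of the colors $1$ and $2$ is large then the other is small.

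\medskip
\noindent\emph{Step 1: Finding a color of load less than $B$.}
Swap positive $2$-chains one at a time until color $1$ is no longer large. This must happen, because swapping all of them leaves color $1$ with at most $|V_2|$ vertices. If color $2$ is not large at that moment, we have reduced the number of large classes, and the run ends.

Otherwise, let $C$ be the last chain swapped. Color $1$ was large just before this swap, and color $2$ is large just after it. Of these two colorings, keep the one in which this large class is smaller (either one in case of a tie). Exchange the names of colors $1$ and $2$ if necessary so that this class is $V_1$, and define $t$ and the loads for the resulting coloring. Then $t$ is at most the original size of $V_1$, and color $2$ is small. By our choice, swapping $C$ would give color $2$ at least $t$ vertices, so $L_2 \geq t-1$ by Lemma~\ref{lem:swap}(a). Lemma~\ref{lem:total} now gives
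\[
L_3 + \dots + L_k \leq n+\alpha+1 < (k-2)B.
\]
Choose $j \geq 3$ with $L_j \leq B-1$. Since $|V_j| \leq L_j$, color $j$ is small.

\medskip
\noindent\emph{Step 2: Filling color $j$.}
Let $h$ be the number of $j$-chains of surplus at least $2$, and swap any $\lceil h/2 \rceil$ of them. Color $1$ loses at least $h$ vertices. Swapping the other $\lfloor h/2 \rfloor$ as well would add at least $2\lfloor h/2 \rfloor \geq h-1$ vertices to color $j$, and would leave it with at most $L_j+h$ by Lemma~\ref{lem:swap}(a). So color $j$ now has at most $L_j+1 \leq B$ vertices.

Next, swap the $j$-chains of surplus $1$ one at a time, until color $j$ is full or none remain. If color $j$ is full, we have created a full class. If not, color $j$ is still small, and color $1$ has lost at least as many vertices as there were positive $j$-chains. By Lemma~\ref{lem:swap}(b), color $1$ is left with at most $L_j < B$ vertices, so we have reduced the number of large classes.
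\end{proof}

\section{Consequences} \label{sec:consequences}

\subsection{Planar Graphs}

By Euler's formula, a bipartite planar graph on $m \geq 3$ vertices has at most $2m-4$ edges \cite{MT01}, so we may take $\alpha = -4$. For the initial coloring, an $n$-vertex planar graph can be 4-colored in $O(n \log n)$ time \cite{IKM26a}. With Theorem~\ref{thm:main}, this recovers the planar result of \cite{KYY26}. By \cite[Theorem~1]{IKM26b}, it can even be 4-colored in $O(n)$ time on a word RAM, and Theorem~\ref{thm:linear} then gives the following in that model.

\begin{corollary}
Let $k \geq 4$. In a planar graph on $n \geq 3$ vertices, a $k$-coloring whose classes all have size at most $\left\lceil \frac{n-2}{k-2} \right\rceil$ can be found in $O(nk \log k)$ time.
\end{corollary}

Since $\left\lceil \frac{n-2}{2} \right\rceil < \frac{n}{2}$, the case $k=4$ is the main result.

\subsection{Other Surfaces}

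A bipartite graph on $m \geq 3$ vertices that embeds in a surface of Euler characteristic $\chi \leq 2$ has at most $2m-2\chi$ edges \cite{MT01}. Taking $\alpha = -2\chi$ gives the bound of \cite{KYY26} for surfaces, with the improved running time.

\begin{corollary}
Fix a surface of Euler characteristic $\chi$, and let $k \geq 3$. Any $k$-coloring of a graph on $n \geq 3$ vertices embeddable in this surface can be turned, in $O(nk \log k)$ time, into one whose classes all have size at most $\left\lceil \frac{n-2\chi+2}{k-2} \right\rceil$.
\end{corollary}

\section{Conclusion} \label{sec:conclusion}

Given an initial coloring, the balanced four-color theorem rests on two facts about loads: sparsity bounds their sum, and each one bounds the growth of its class under Kempe changes. We leave two questions. First, can the running time in Theorem~\ref{thm:linear} be made $O(n)$ independently of $k$? Second, does every triangle-free planar graph on $n \geq 2$ vertices have a 3-coloring with classes of size at most $n/2$, as conjectured in \cite{KYY26}? Our argument does not address the latter, since for $k=3$ it gives only the bound $n-2$.

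\begin{thebibliography}{IKM+26b}

\bibitem[AH77]{AH77}
K.~Appel and W.~Haken. Every planar map is four colorable. Part I: Discharging; Part II (with J.~Koch): Reducibility. \emph{Illinois J. Math.} 21 (1977), 429--567.

\bibitem[BC26]{BC26}
A.~Basti and T.~Cremaschi. The Asayama--Matsumoto conjecture and a refined discrepancy bound. arXiv:2608.21585, 2026.

\bibitem[HHK93]{HHK93}
P.~Hansen, A.~Hertz, and J.~Kuplinsky. Bounded vertex colorings of graphs. \emph{Discrete Math.} 111 (1993), 305--312.

\bibitem[HS70]{HS70}
A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and Its Applications II}, North-Holland, 1970, 601--623.

\bibitem[IKM+26a]{IKM26a}
Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, C.~Thomassen, and M.~Thorup. The four color theorem with linearly many reducible configurations and near-linear time coloring. arXiv:2603.24880, 2026.

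\bibitem[IKM+26b]{IKM26b}
Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, C.~Thomassen, and M.~Thorup. Four-coloring planar graphs in linear time. arXiv:2610.39753, 2026.

\bibitem[Kem79]{Kem79}
A.~B.~Kempe. On the geographical problem of the four colours. \emph{Amer. J. Math.} 2 (1879), 193--200.

\bibitem[KYY26]{KYY26}
K.~Kawarabayashi, H.~Yoneda, and M.~Yoneda. The balanced four-color theorem. arXiv:2607.13025, 2026.

\bibitem[MT01]{MT01}
B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem[RSST97]{RSST97}
N.~Robertson, D.~Sanders, P.~Seymour, and R.~Thomas. The four-colour theorem. \emph{J. Combin. Theory Ser. B} 70 (1997), 2--44.

\end{thebibliography}

\end{document}
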